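\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GP}{\mathbf{GP}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title{Maxima, minima, and the antipode of\\ generalized permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

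\begin{document}
\maketitle

\begin{abstract}
Aguiar and Ardila proved that the antipode of a generalized permutahedron is the signed sum of its faces. We give a short proof in which no alternating sum is evaluated. The antipode exchanges maximal and minimal faces, and this lets us read off its coefficients one at a time, by induction on the ground set. The argument uses no Euler characteristic and no sign-reversing involution, and it treats bounded and unbounded polyhedra together.
\end{abstract}

\section{Introduction}

\noindent\textbf{\textsf{The antipode formula.}}
Joni and Rota \cite{JR} proposed recording in a Hopf algebra the ways in which combinatorial objects are joined and split. Edmonds \cite{Ed} and Postnikov \cite{Po} showed that many such objects are modeled by generalized permutahedra. Aguiar and Ardila \cite{AA} made these polytopes into a Hopf monoid $\GP$, enlarged it to a Hopf monoid $\GP_+$ of possibly unbounded polyhedra, and found the antipode of both. Their formula specializes to graphs, matroids, posets and many other families.

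\begin{theorem}[{Aguiar--Ardila \cite[Theorems 1.1 and 7.1]{AA}}]\label{t:main}
Let $\fp\subseteq\R I$ be a generalized permutahedron, bounded or not. Its antipode in $\GP_+$, and in $\GP$ if it is bounded, is
\[
\s_I(\fp)=\sum_{\fq\le\fp}(-1)^{|I|-\dim\fq}\,\fq ,
\]
where $\fq$ runs over the nonempty faces of $\fp$. This expression is cancellation-free and grouping-free. It remains valid and cancellation-free in the quotients of $\GP$ and $\GP_+$ by normal and by quasinormal equivalence.
\end{theorem}

\noindent\textbf{\textsf{Earlier proofs.}}
The proof in \cite{AA} starts from Takeuchi's expansion \cite{Ta} of the antipode over all ordered set partitions of $I$. It identifies each term with a face of $\fp$, and groups the terms by the normal cones of $\fp$. It then evaluates each group as a difference of Euler characteristics of two cell complexes, a ball and a sphere. Castillo, Martin and Samper \cite{CMS} adapt this method to ordered generalized permutahedra. The last step can be made elementary by cutting with one hyperplane at a time, as in Lawrence's proof of Euler's relation \cite{La}, but the expansion and the regrouping are still needed.

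Other methods have been applied to particular families. Humpert and Martin \cite{HM} treat graphs by induction. Benedetti and Sagan \cite{BS} cancel terms of Takeuchi's expansion with sign-reversing involutions, a technique later used for hypergraphs \cite{BB} and matroids \cite{BEJM}.

\medskip
\noindent\textbf{\textsf{Maxima and minima.}}
Our proof has no cancellation to account for. It rests on one observation:
\begin{quote}
If a linear function is \emph{minimized} over $\fp$ at every point of a face $\fq$, then the only face of $\fp$ whose \emph{maximal} face for that function equals $\fq$ is $\fq$ itself.
\end{quote}
Taking maximal faces term by term therefore leaves the coefficient of $\fq$ in $\s_I(\fp)$ unchanged. On the other hand, the rule $(gh)^{-1}=h^{-1}g^{-1}$ shows that this operation turns $\s_I(\fp)$ into a product of two antipodes on smaller ground sets. Those are known by induction.

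The second ingredient is a form of the classical fact that antipodes reverse coproducts \cite[Proposition 4.0.1]{Sw}, \cite[Proposition 1.22]{AM10}. We include its short proof. It is closely related to the commutation rule for the Takeuchi element of a hyperplane arrangement \cite{AM17}. The nearest precedent for our argument is \cite[Lemma 17.2]{AA}, where Aguiar and Ardila combine this reversal with Theorem~\ref{t:main} to obtain an identity among faces. What appears to be new is that the reversal, with the observation above, proves the theorem.

\subsection{Outline}
Sections~\ref{s:hopf} and~\ref{s:gp} recall the definitions. Section~\ref{s:proof} contains the whole proof. The statement of Theorem~\ref{t:main} presupposes that $\GP_+$ is a Hopf monoid. We verify this in Appendix~\ref{s:app}, so that no result of \cite{AA} is assumed.

\subsection{Conventions}
Scalars come from a field $\Bbbk$ of characteristic zero. Polyhedra and faces are nonempty, and an empty set occurring in a linear combination of polyhedra stands for $0$. For a polyhedron $\fq\subseteq\R I$ we put $\codim\fq=|I|-\dim\fq$. Numbered references to \cite{AA} follow its first arXiv version.

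\section{Preliminaries 1: Convolution and the antipode}\label{s:hopf}

A \emph{connected Hopf monoid} $\bH$ has a vector space $\bH[I]$ for each finite set $I$, with $\bH[\emptyset]=\Bbbk$. For each decomposition $I=S\sqcup T$ it has a product and a coproduct
\[
\mu_{S,T}:\bH[S]\otimes\bH[T]\to\bH[I],\qquad
\Delta_{S,T}:\bH[I]\to\bH[S]\otimes\bH[T].
\]
These maps respect relabeling, and they are (co)associative, (co)unital and compatible with each other; see \cite[Chapter 8]{AM10}.

Fix $I$. The families $f=(f_J)_{J\subseteq I}$ of linear maps $f_J:\bH[J]\to\bH[J]$ form an associative algebra under \emph{convolution},
\[
(f*g)_J=\sum_{J=A\sqcup B}\mu_{A,B}\circ(f_A\otimes g_B)\circ\Delta_{A,B}.
\]
Its unit $\epsilon$ is the identity map for $J=\emptyset$ and zero for $J\ne\emptyset$. The family $\id$ of identity maps is invertible, since $\id-\epsilon$ is nilpotent.

\begin{definition}
The \emph{antipode} $\s$ is the convolution inverse of $\id$.
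\end{definition}

Writing this inverse as a geometric series gives Takeuchi's expansion, which is the definition used in \cite{AA}. We will not need the expansion.

\section{Preliminaries 2: Generalized permutahedra}\label{s:gp}

\subsection{Faces and level sets}
Let $\R I$ be the real vector space with basis $\{e_i\}_{i\in I}$. A \emph{direction} is a linear function $y$ on $\R I$, with coordinates $y_i=y(e_i)$. For $S\subseteq I$, let $\one_S$ be the direction $x\mapsto\sum_{i\in S}x_i$.

Given a polyhedron $\fp$, let $\fp_y$ be the set of points of $\fp$ at which $y$ is largest. It is empty exactly when $y$ is unbounded above on $\fp$. We abbreviate $\fp_{\one_S}$ to $\fp_S$. The nonempty sets $\fp_y$ are the \emph{faces} of $\fp$, and we write $\fq\le\fp$ when $\fq$ is one of them. Recall \cite{Zi} that the faces of a face $\fq\le\fp$ are the faces of $\fp$ contained in $\fq$. Also, for $I=S\sqcup T$ and polyhedra $\fa\subseteq\R S$, $\fb\subseteq\R T$,
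\begin{equation}\label{e:product}
(\fa\times\fb)_y=\fa_{y|_S}\times\fb_{y|_T}.
\end{equation}
So the faces of a product are the products of faces, and their codimensions add.

\begin{definition}
A polyhedron $\fp\subseteq\R I$ is an (\emph{extended}) \emph{generalized permutahedron} if each of its normal cones $\{y:\fq\subseteq\fp_y\}$, for $\fq\le\fp$, is a union of closed cones of the braid arrangement $\{y_i=y_j\}_{i\ne j}$.
\end{definition}

The \emph{upper level sets} of $y$ are the sets $A=\{i:y_i>t\}$ for $t\in\R$, including $\emptyset$ and $I$. The smallest closed braid cone containing $y$ is generated by $-\one_I$ and the corresponding directions $\one_A$. A normal cone contains this braid cone if and only if it contains these generators. The definition therefore says that
\begin{equation}\label{e:level}
\one_I\text{ is constant on }\fp,\qquad\text{and}\qquad
\fp_y=\bigcap_{A\text{ upper level set of }y}\fp_A\quad\text{for all }y.
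\end{equation}

\subsection{The Hopf monoids $\GP$ and $\GP_+$}
The space $\GP_+[I]$ has as a basis the generalized permutahedra in $\R I$. The product is the Cartesian product. For $I=S\sqcup T$, a nonempty $\fp_S$ factors as
\[
\fp_S=\fp|_S\times\fp/_S,\qquad \fp|_S\subseteq\R S,\quad \fp/_S\subseteq\R T,
\]
and then $\Delta_{S,T}(\fp)=\fp|_S\otimes\fp/_S$. If $\fp_S$ is empty, then $\Delta_{S,T}(\fp)=0$. The bounded polyhedra span the Hopf submonoid $\GP$. For $I\ne\emptyset$, the equation $\id*\s=\epsilon$ reads
\begin{equation}\label{e:rec}
\s_I(\fp)=-\fp\;-\sum_{\substack{I=S\sqcup T,\ \ S,T\ne\emptyset\\ \fp_S\neq\emptyset}}\fp|_S\times\s_T(\fp/_S).
\end{equation}

Two generalized permutahedra are \emph{normally equivalent} if their normal fans agree, and \emph{quasinormally equivalent} if their normal fans agree after relabeling the coordinates. The operations pass to equivalence classes, and \eqref{e:rec} determines the antipode of each quotient.\footnote{Relabeling moves the subset $S$. In the quasinormal quotients it is therefore the sum of the $\Delta_{S,T}$ over all $S$ that is well defined, and not each summand. This is all that \eqref{e:rec} requires.}

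\section{The antipode of $\GP$ and $\GP_+$}\label{s:proof}

We first state the reversal property in terms of faces. Since $\one_S+\one_T$ is constant on $\fp$, the face $\fp_S$ is the set where $\one_T$ is \emph{smallest}.

\begin{lemma}\label{l:swap}
Let $I=S\sqcup T$, and let $m$ be the linear map on $\GP_+[I]$ that sends each $\fr$ to its $\one_T$-maximal face $\fr_T$. If $\fp_S\ne\emptyset$, then
\[
m\bigl(\s_I(\fp)\bigr)=\s_S(\fp|_S)\times\s_T(\fp/_S).
\]
\end{lemma}

\begin{proof}
Extend $m$ to a family by setting $m_J(\fr)=\fr_{J\cap T}$ for $J\subseteq I$. By \eqref{e:product} it preserves products, so $f\mapsto m\circ f$ preserves convolution and $\epsilon$. Hence $m\circ\s$ is the convolution inverse of $m\circ\id=m$.

For $U\subseteq I$, let $f^U$ be the family obtained from $f$ by replacing $f_J$ with $0$ whenever $J\not\subseteq U$. The map $f\mapsto f^U$ also preserves convolution and $\epsilon$, so $\s^U$ is the inverse of $\id^U$.

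Now $m=\id^T*\id^S$, because only the decomposition $J=(J\cap T)\sqcup(J\cap S)$ contributes to this convolution. Taking inverses gives $m\circ\s=\s^S*\s^T$. Evaluate both sides at $\fp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use induction on $|I|$, the case $I=\emptyset$ being trivial. By \eqref{e:rec} and induction, $\s_I(\fp)$ is $-\fp$ plus a linear combination of faces of the various $\fp_S$ with $S\ne\emptyset,I$. In particular,
\[
\s_I(\fp)=\sum_{\fr\le\fp}\alpha_\fr\,\fr
\]
for some scalars $\alpha_\fr$. Fix a face $\fq\le\fp$. We show that $\alpha_\fq=(-1)^{\codim\fq}$.

\smallskip
\noindent\emph{Case 1: $\fq\subseteq\fp_S$ for some $S\ne\emptyset,I$.}
Let $T=I\setminus S$. By Lemma~\ref{l:swap}, the induction hypothesis for $S$ and $T$, and \eqref{e:product},
\begin{equation}\label{e:key}
\sum_{\fr\le\fp}\alpha_\fr\,\fr_T=\sum_{\fr\le\fp_S}(-1)^{\codim\fr}\,\fr .
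\end{equation}
On $\fq$, the function $\one_T$ is constant and equal to its minimum over $\fp$. So $\fq_T=\fq$. Conversely, suppose that $\fr\le\fp$ and $\fr_T=\fq$. Then the maximum of $\one_T$ over $\fr$ equals its minimum over $\fp$. Thus $\one_T$ is constant on $\fr$, and $\fr=\fr_T=\fq$. Comparing the coefficients of $\fq$ in \eqref{e:key} gives $\alpha_\fq=(-1)^{\codim\fq}$.

\smallskip
\noindent\emph{Case 2: there is no such $S$.}
If $\fq\subseteq\fp_y$, then by \eqref{e:level} the only upper level sets of $y$ are $\emptyset$ and $I$, so $y$ is a multiple of $\one_I$. Applying this to a direction with $\fp_y=\fq$ gives $\fq=\fp$. Applying it to the directions that are constant on $\fp$ gives $\codim\fp=1$. Finally, only the first term of \eqref{e:rec} contributes to the coefficient of $\fq$, so $\alpha_\fq=-1=(-1)^{\codim\fq}$.

\smallskip
This proves the formula in $\GP_+$, and hence in $\GP$. Distinct faces are distinct basis elements, so no terms cancel or combine.

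The projection onto each quotient carries \eqref{e:rec} to the recursion for the antipode of that quotient. By induction it commutes with the antipodes, so the formula descends. Equivalent faces have the same codimension, namely the dimension of the smallest cone in their normal fans. They therefore carry the same sign and cannot cancel.
\end{proof}

\begin{example}
Let $\fp=\conv(e_1,e_2,e_3)$, $S=\{1,2\}$ and $T=\{3\}$. The map $m$ fixes the edge $\fp_S=[e_1,e_2]$ and its two endpoints, and it sends the other four faces to $e_3$. The right side of \eqref{e:key} is $[e_1,e_2]-\{e_1\}-\{e_2\}$, so the three fixed faces have coefficients $1,-1,-1$. All the cancellation in \eqref{e:key} takes place in the coefficient of $\{e_3\}$, which the proof never examines. The other edges are handled in the same way, and the triangle itself falls under Case~2.
\end{example}

\begin{remark}
Euler's relation for bounded generalized permutahedra is a consequence of this proof. Let $\zeta$ be the linear functional with value $1$ on every polytope. Applying $\zeta$ to \eqref{e:rec} and using the binomial theorem gives $\zeta(\s_I(\fp))=(-1)^{|I|}$ by induction. By Theorem~\ref{t:main}, this says that $\sum_{\fq\le\fp}(-1)^{\dim\fq}=1$.
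\end{remark}

\appendix
\section{$\GP_+$ is a Hopf monoid}\label{s:app}

The following construction is due to Aguiar and Ardila \cite[Section 5]{AA}. The factorization of $\fp_S$ is classical \cite{Ed,Fu}, and a related Hopf algebra was defined by Derksen and Fink \cite{DF}. We derive what is needed from \eqref{e:level}.

\begin{proposition}
The operations of Section~\ref{s:gp} are well defined and make $\GP_+$ a Hopf monoid. They pass to the quotients described there.
\end{proposition}

\begin{proof}
\emph{Products.} By \eqref{e:product}, a product of two polyhedra satisfies \eqref{e:level} if and only if both factors do. For the ``only if'' part, extend a direction on one factor by zero.

\smallskip
\noindent\emph{Faces.} Write $\fp=\conv(V)+\cone(W)$ with $V$ and $W$ finite \cite[Theorem 1.2]{Zi}. For large $M$, the direction $y+M\one_S$ compares the elements of $V\cup W\cup\{0\}$ first by $\one_S$ and then by $y$. Its upper level sets are the sets $A\cap S$ and $A\cup S$, where $A$ runs over the upper level sets of $y$. Therefore
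\begin{equation}\label{e:twice}
(\fp_S)_y=\fp_{y+M\one_S}=\bigcap_A\bigl(\fp_{A\cap S}\cap\fp_{A\cup S}\bigr),
\end{equation}
where the three sets may be empty. In particular, for $R\subseteq I$,
\begin{equation}\label{e:RS}
(\fp_S)_R=\fp_S\cap\fp_{R\cap S}\cap\fp_{R\cup S}.
\end{equation}
Together these give $(\fp_S)_y=\bigcap_A(\fp_S)_A$, so a nonempty $\fp_S$ satisfies \eqref{e:level}. By \eqref{e:level} and \eqref{e:RS}, every face of $\fp$ is reached by repeating the operation $\fp\mapsto\fp_S$. So every face is a generalized permutahedron.

\smallskip
\noindent\emph{Factorization.} Let $I=S\sqcup T$, and suppose that $x$ maximizes $y$ on $\fp_S$. By \eqref{e:twice}, $x$ maximizes every $\one_{A\cap S}$ and every $\one_{A\cap T}=\one_{A\cup S}-\one_S$ on $\fp_S$. Up to multiples of $\one_S$ and $\one_T$, which are constant on $\fp_S$, the directions $y|_S$ and $y|_T$ are nonnegative combinations of these. So $x$ maximizes each of $y|_S$ and $y|_T$ on $\fp_S$. It follows that every linear inequality valid on $\fp_S$ is valid on the product of its projections to $\R S$ and $\R T$. Hence $\fp_S$ equals this product, and its two factors are generalized permutahedra by the first paragraph.

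\smallskip
\noindent\emph{Axioms.} For $R\subseteq S$, equation \eqref{e:RS} gives $(\fp_S)_R=\fp_R\cap\fp_S=(\fp_R)_S$. If this set is empty, both iterated coproducts for $I=R\sqcup(S\setminus R)\sqcup T$ vanish. Otherwise both are the tensor product of its three factors. This is coassociativity. Compatibility is \eqref{e:product} with $y=\one_R$, and counitality is $\fp_\emptyset=\fp_I=\fp$. Associativity, unitality and invariance under relabeling are clear.

\smallskip
\noindent\emph{Quotients.} By the first equality in \eqref{e:twice}, the normal fan of $\fp$ determines whether $\fp_S$ is empty and, if it is not, its normal fan. By \eqref{e:product}, the normal fan of a product determines, and is determined by, those of its factors. So the operations respect normal equivalence. They also commute with relabeling, which gives the quasinormal case.
\end{proof}

\begin{thebibliography}{99}

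\bibitem{AA} M. Aguiar and F. Ardila, \emph{Hopf monoids and generalized permutahedra}, arXiv:1709.07504 (2017); Mem. Amer. Math. Soc. \textbf{289} (2023), no.~1437.

\bibitem{AM10} M. Aguiar and S. Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{AM17} M. Aguiar and S. Mahajan, \emph{Topics in hyperplane arrangements}, Math. Surveys Monogr. 226, Amer. Math. Soc., 2017.

\bibitem{BB} C. Benedetti and N. Bergeron, \emph{The antipode of linearized Hopf monoids}, Algebr. Comb. \textbf{2} (2019), 903--935.

\bibitem{BS} C. Benedetti and B. Sagan, \emph{Antipodes and involutions}, J. Combin. Theory Ser. A \textbf{148} (2017), 275--315.

\bibitem{BEJM} E. Bucher, C. Eppolito, J. Jun and J. P. Matherne, \emph{Matroid-minor Hopf algebra: a cancellation-free antipode formula and other applications of sign-reversing involutions}, arXiv:1811.01687.

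\bibitem{CMS} F. Castillo, J. L. Martin and J. A. Samper, \emph{Hopf monoids of ordered simplicial complexes}, arXiv:2011.14955.

\bibitem{DF} H. Derksen and A. Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. \textbf{225} (2010), 1840--1892.

\bibitem{Ed} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{Fu} S. Fujishige, \emph{Submodular functions and optimization}, 2nd ed., Elsevier, 2005.

\bibitem{HM} B. Humpert and J. L. Martin, \emph{The incidence Hopf algebra of graphs}, SIAM J. Discrete Math. \textbf{26} (2012), 555--570.

\bibitem{JR} S. A. Joni and G.-C. Rota, \emph{Coalgebras and bialgebras in combinatorics}, Stud. Appl. Math. \textbf{61} (1979), 93--139.

\bibitem{La} J. Lawrence, \emph{A short proof of Euler's relation for convex polytopes}, Canad. Math. Bull. \textbf{40} (1997), 471--474.

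\bibitem{Po} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), no.~6, 1026--1106.

\bibitem{Sw} M. E. Sweedler, \emph{Hopf algebras}, W. A. Benjamin, 1969.

\bibitem{Ta} M. Takeuchi, \emph{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\bibitem{Zi} G. M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
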